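\documentclass[12pt]{amsart}
\usepackage{amssymb,amsfonts,amsmath,latexsym}

\theoremstyle{remark}
\newtheorem{para}{\bf}[section]
\theoremstyle{plain}
\newtheorem{thm}[para]{Theorem}
\newtheorem{cor}[para]{Corollary}
\newtheorem{prop}[para]{Proposition}

\newcommand{\vpi}{\varpi}
\newcommand{\fro}{{\mathfrak o}}
\newcommand{\frq}{{\mathfrak q}}
\newcommand{\cY}{{\mathcal Y}}
\newcommand{\bbF}{{\mathbb F}}
\newcommand{\bbP}{{\mathbb P}}
\newcommand{\bbR}{{\mathbb R}}
\newcommand{\bbZ}{{\mathbb Z}}
\newcommand{\Spec}{{\rm Spec}}
\newcommand{\Hom}{{\rm Hom}}
\newcommand{\ra}{\rightarrow}
\newcommand{\lra}{\longrightarrow}

\begin{document}

\begin{center}\Large
{\bf Abhyankar's local problem in mixed characteristic}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip

{\small {\bf Abstract.} We study the finite Galois groups of
connected \'etale coverings of $\Spec(\fro[[u]][1/p])$, where $\fro$
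is a complete discrete valuation ring of mixed characteristic
$(0,p)$ with algebraically closed residue field and absolute
ramification index $e$. In equal characteristic a group $G$ occurs
if and only if its maximal prime-to-$p$ quotient is cyclic. We show
that this criterion is false for every such $\fro$, but that it is
correct for a given group as soon as $e$ is large. For the groups
$(\bbZ[\zeta_p]/N)^r \rtimes \bbZ/p$, with $N>1$ prime to $p$, we
find the exact threshold: they occur if and only if $r < pe/(p-1)$.}

\bigskip

\tableofcontents

\section{Introduction}

Let $\fro$ be a complete discrete valuation ring of characteristic
zero whose residue field $k$ is algebraically closed of
characteristic $p>0$. Let $\vpi$ be a uniformizer and $e$ the
absolute ramification index, and put
$$R = \fro[[u]] \,, \qquad U = \Spec(R[1/\vpi]) \,.$$
We say that a finite group {\it occurs over} $\fro$ if it is the
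Galois group of a connected finite \'etale covering of $U$. For
example, $W(k)[[u]]$ is the deformation ring of a one-dimensional
formal group of height two, and Drinfeld's level structures \cite{D}
show that the groups $GL_2(\bbZ/p^a)$ occur over $W(k)$.\\

In equal characteristic the groups which occur are known. Write
$p(G)$ for the subgroup of $G$ generated by its Sylow
$p$-subgroups. Abhyankar's conjecture for affine curves \cite{A1}
was proved by Raynaud \cite{R} and Harbater \cite{H}, and it implies
that the Galois groups of the connected \'etale coverings of
$\Spec(k[[t,u]][1/t])$ are exactly those for which
$$G/p(G) \mbox{ is cyclic.} \leqno{(*)}$$
This is the case of one branch of Abhyankar's local conjecture,
cf. \cite{A2}, \cite{HS}. For two branches Harbater and van der Put
\cite{HP} found an additional group theoretic obstruction. The
subject of this paper is the problem whether $(*)$ is still the
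correct criterion when $k[[t]]$ is replaced by $\fro$. As far as we
know, this has not been decided before for any $\fro$.\\

The answer has two parts. A group satisfies $(*)$ if and only if it
occurs over all rings $\fro$ with sufficiently large $e$ (Theorem
\ref{large e}). But there is no ring $\fro$ over which all these
groups occur. Let $\zeta$ be a primitive $p$-th root of unity, let
$N>1$ be prime to $p$, and put
$$G(N,r) = (\bbZ[\zeta]/N)^r \rtimes \bbZ/p \,,$$
where a generator of $\bbZ/p$ acts as multiplication by $\zeta$.
This group is generated by its elements of order $p$, so it
satisfies $(*)$. We prove (Theorem \ref{threshold}):
$$G(N,r) \mbox{ occurs over } \fro \quad \Longleftrightarrow \quad
r < \frac{pe}{p-1} \,.$$
Thus the group $(\bbZ/3)^2 \rtimes \{\pm 1\}$, of order $18$, does
not occur over $W(\overline{\bbF}_2)$. The obstruction is not
special to these groups. For every connected finite \'etale covering
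$V \ra U$ of degree $n$, and every prime $l \neq p$, one has
(Theorem \ref{bound})
$$\dim H^1(V,\bbF_l) \, \le \, 1 + e \, n \log_p(n) \,.$$
In equal characteristic the left hand side is unbounded already for
$n=p$.\\

The reason for this bound is the following. Let $B$ be the
normalization of $R$ in $V$. Because $p \neq 0$ in $R$, the
discriminant of $B$ over $R$ is bounded in terms of $e$ and $n$.
(The same fact underlies L\"utkebohmert's study of coverings of
$p$-adic discs \cite{Lu}.) This does not bound the singularity of
$B$, whose resolution may have arbitrarily many components. It does
bound the Milnor number of the curve $B/uB$. For a complex surface
singularity, the first homology of the link is a quotient of that of
the Milnor fibre of a function with reduced zero locus. In our
situation $u$ does not define a morphism to a curve. But the
inequality we need involves only the numerical data of a resolution,
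and so we can prove it on the plumbed manifold which has the same
data. Here we use constructions of Mumford \cite{Mu} and Milnor
\cite{Mi}, and formulas which over the complex numbers are those of
A'Campo \cite{AC} and Buchweitz--Greuel \cite{BG}. Related
inequalities for degenerating curves are due to Lorenzini
\cite{Lo}.\\

In the other direction, we lift coverings of the $w$-line to
characteristic zero and substitute $w = u^N/\vpi$. The index $e$
enters because the lifted covering has to extend to the disc of
radius $|\vpi|^{-1}$. To reach the exact threshold we use
Artin--Schreier equations in characteristic zero, as MacKenzie and
Whaples did for local fields \cite{MW}.\\

These results decide the validity of $(*)$ for every $\fro$. We do
not obtain a complete list of the groups which occur over a given
$\fro$.\\

{\bf Notation.} $K$ is the fraction field of $\fro$, and $v$ its
valuation with $v(\vpi)=1$. We write $v_p = v/e$ and $W = W(k)$. The
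letter $l$ denotes a prime different from $p$. Cohomology of schemes
is \'etale cohomology. For $N$ prime to $p$ we identify $\mu_N$ with
$\bbZ/N$ by choosing a root of unity in $W$.\\

\section{Preliminaries}

\begin{para}\label{tame}
The ring $R$ is regular and strictly henselian. By the
Zariski--Nagata purity theorem (\cite{SGA1}, exp. X, sec. 3), a
finite \'etale covering of $U$ which is unramified at the prime
$\vpi R$ is therefore trivial. By Abhyankar's lemma (\cite{SGA1},
exp. XIII, sec. 5), a connected Galois covering of $U$ of degree
prime to $p$ is obtained by extracting a root of $\vpi$. Hence every
group which occurs over $\fro$ satisfies $(*)$.
\end{para}

\begin{para}
Let $C$ be a reduced complete noetherian local ring of dimension one
with residue field $k$, and let $\tilde{C}$ be its normalization.
Let $\delta$ be the length of $\tilde{C}/C$, and $\rho$ the number
of minimal primes of $C$. The {\it Milnor number} of $C$ is
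$$\mu(C) = 2\delta - \rho + 1 \,.$$
\end{para}

\begin{para}\label{setup}
Let $V \ra U$ be a connected finite \'etale covering of degree $n$,
and let $B$ be the normalization of $R$ in $V$. This is a complete
normal local domain of dimension two with residue field $k$. It is
Cohen--Macaulay, hence free of rank $n$ over $R$. Its discriminant is
invertible on $U$, so it generates the ideal $\vpi^c R$ for some
$c \ge 0$. Denote by $\frq_1,\ldots,\frq_s$ the primes of $B$ over
$\vpi R$, and by $n_1,\ldots,n_s$ the degrees of the corresponding
extensions of completed fields. Their sum is $n$.
\end{para}

\begin{prop}\label{discriminant}
(i) $c \le n - s + e \sum_{j=1}^s n_j v_p(n_j)$.\\
(ii) The ring $C = B/uB$ is reduced, and $\mu(C) \le c - n + 1$.
\end{prop}

{\it Proof.} (i) Let $O \subset O_j$ be the completed local rings at
$\vpi R$ and $\frq_j$. Let $e_j$ be the ramification index and $f_j$
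the degree of the residue field extension, which may be inseparable.
Then $n_j = e_jf_j$. Let $d_j$ be the exponent of the different. By
definition of the different, the trace of $O_j$ is contained in
$\vpi^i O$ if and only if $ie_j \le d_j$. The trace of $1$ is $n_j$,
so $d_j \le (v(n_j)+1)e_j - 1$. Therefore
$$c = \sum_j f_jd_j \le \sum_j \big( n_j v(n_j) + n_j - 1 \big) \,.$$

(ii) $C$ is free over $\fro$, and $C[1/\vpi]$ is \'etale over $K$.
So $C$ is reduced. Its discriminant over $\fro$ has valuation $c$.
If $c_0$ is the valuation of the discriminant of $\tilde{C}$, then
\begin{equation}\label{index}
c = 2\delta + c_0 \,.
\end{equation}
Now $\tilde{C}$ is a product of $\rho$ totally ramified extensions
of $\fro$ whose degrees add up to $n$. Hence $c_0 \ge n - \rho$, and
$\mu(C) = c - c_0 - \rho + 1 \le c - n + 1$. \hfill $\Box$

\bigskip

\section{The first cohomology group of a covering}

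\begin{prop}\label{milnor}
Let $B$ be a complete noetherian normal local domain of dimension
two with residue field $k$, and let $B^\circ$ be its punctured
spectrum. Let $u \neq 0$ be an element of the maximal ideal such that
$C = B/uB$ is reduced. Then
$$\dim H^1(B^\circ,\bbF_l) \le \mu(C) \,.$$
\end{prop}

{\it Proof.} By \cite{L2} and further blowing up of points, there
is a resolution $X \ra \Spec(B)$ whose reduced closed fibre $E$ is a
curve, such that $X - E = B^\circ$ and the divisor of $u$ has strict
normal crossings support. Write this divisor as
$$D = Z + H \,, \qquad Z = \sum_{i \in I} m_iE_i \,.$$
Here the $E_i$ are the components of $E$, all $m_i$ are positive,
and $H = \Spec(\tilde{C})$. Each of the $\rho$ components of $H$
meets $E$ transversally in one point. Let $g_i$ be the genus of
$E_i$, and let $d_i$ be the number of points in which $E_i$ meets
the other components of $D$. As $E$ is connected, we have
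$d_i \ge 1$. Let $b$ be the first Betti number of the dual graph of
$E$, and let $\kappa$ be the dimension of the kernel of the matrix
$(E_i \cdot E_j)$ over $\bbF_l$. Put
$$h = 2\sum_i g_i + b + \kappa \,.$$

{\it Step 1: $\dim H^1(B^\circ,\bbF_l) \le h$.} A class in
$H^1(B^\circ,\mu_l)$ is given by a rational function $f$, modulo
$l$-th powers, whose divisor on $B^\circ$ is divisible by $l$.
Because ${\rm div}(f) \cdot E_i = 0$ for all $i$, the orders of $f$
along the $E_i$ form modulo $l$ a vector in the kernel of the
intersection matrix. If this vector is zero, the class extends to
$X$. By proper base change $H^1(X,\bbF_l) = H^1(E,\bbF_l)$, and this
space has dimension $2\sum g_i + b$.\\

{\it Step 2: we have}
\begin{equation}\label{acampo}
1 - \mu(C) = \sum_i m_i(2 - 2g_i - d_i) \,.
\end{equation}
Indeed, $H^0(X,{\mathcal O}_X) = B$, the module
$H^1(X,{\mathcal O}_X)$ has finite length, and there is no higher
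cohomology. Multiplication by $u$ on ${\mathcal O}_X$ therefore
shows that $C$ injects into $H^0(D,{\mathcal O}_D)$, with a cokernel
of the same length as $H^1(D,{\mathcal O}_D)$. The exact sequence
$$0 \lra {\mathcal O}_Z(-H) \lra {\mathcal O}_D \lra {\mathcal O}_H
\lra 0$$
then gives $\delta = -\chi({\mathcal O}_Z(-H)) = Z \cdot H -
\chi({\mathcal O}_Z)$. The additivity of Euler characteristics
(cf. \cite{L1}, \S 13) yields the adjunction formula
$$-2\chi({\mathcal O}_Z) = Z^2 + \sum_i m_i(2g_i - 2 - E_i^2) \,.$$
The relations $D \cdot E_i = 0$ imply $Z^2 = -Z \cdot H$. Adding
them up we also get
$$-\sum_i m_iE_i^2 = \sum_i m_id_i - Z \cdot H + \rho \,.$$
Altogether $2\delta = \sum_i m_i(2g_i - 2 + d_i) + \rho$, which is
(\ref{acampo}).\\

{\it Step 3: $h \le \mu(C)$.} For each $i$ take the oriented disc
bundle of Euler number $E_i^2$ over a closed oriented surface
$\Sigma_i$ of genus $g_i$. Plumb these bundles according to the dual
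graph of $E$, with positive intersections, cf. \cite{Mu}. We obtain
a compact oriented $4$-manifold $P$, which retracts onto
$\bigcup \Sigma_i$ and has connected boundary $M$. With coefficients
in $\bbF_l$ there is an exact sequence
$$H_2(P) \lra H_2(P,M) \lra H_1(M) \lra H_1(P) \lra 0 \,,$$
in which the first map is given by the intersection matrix. Hence
$\dim H_1(M,\bbF_l) = h$.

For each component of $H$ choose a general fibre of the disc bundle
over the corresponding $\Sigma_i$, and call these discs
$\Delta_1,\ldots,\Delta_\rho$. The relative cycle
$\sum m_i\Sigma_i + \sum \Delta_j$ has intersection number zero with
every $\Sigma_i$, so its class in $H^2(P,\bbZ)$ vanishes. Therefore
the complement of its support carries an integral cohomology class
$\theta$ of degree one, which takes the value $m_i$ on a meridian of
$\Sigma_i$ and the value $1$ on a meridian of $\Delta_j$.

Let $M_0$ be the complement in $M$ of open tubular neighbourhoods of
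the circles $\partial\Delta_j$. The class $\theta$ defines a
connected infinite cyclic covering $\tilde{M}_0 \ra M_0$. The
manifold $M_0$ is a union of circle bundles $M_i \ra \Sigma_i^\circ$,
glued along tori, where $\Sigma_i^\circ$ is $\Sigma_i$ with $d_i$
discs removed. On a fibre of $M_i$ the value of $\theta$ is
$m_i > 0$. So the preimage of $M_i$ in $\tilde{M}_0$ is a bundle
with fibre $\bbR$ over an $m_i$-sheeted covering of
$\Sigma_i^\circ$, and the preimage of each torus is a finite union
of annuli. By the Mayer--Vietoris sequence,
$H_*(\tilde{M}_0,\bbF_l)$ is finite-dimensional, and by
(\ref{acampo}) its Euler characteristic is $1 - \mu(C)$.

As $M_0$ has non-empty boundary, it is homotopy equivalent to a
finite complex of dimension two. Hence $H_2(\tilde{M}_0,\bbF_l)$ is
a submodule of a free module over the group ring
$\bbF_l[t,t^{-1}]$. Being finite-dimensional, it is zero. It follows
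that $\dim H_1(\tilde{M}_0,\bbF_l) = \mu(C)$. Finally, the sequence
$$H_1(\tilde{M}_0,\bbF_l) \lra H_1(M_0,\bbF_l)
\stackrel{\theta}{\lra} \bbF_l$$
is exact, cf. \cite{Mi}. The map $H_1(M_0,\bbF_l) \ra H_1(M,\bbF_l)$
is surjective, and it kills the meridian of $\Delta_1$, on which
$\theta$ is $1$. So $H_1(\tilde{M}_0,\bbF_l)$ maps onto
$H_1(M,\bbF_l)$, and $h \le \mu(C)$. \hfill $\Box$

\begin{thm}\label{bound}
Let $V \ra U$ be a connected finite \'etale covering of degree $n$.
With the notation of \ref{setup} one has, for every $l \neq p$,
$$\dim H^1(B^\circ,\bbF_l) \le c - n + 1$$
and
$$\dim H^1(V,\bbF_l) \, \le \, 1 + e \sum_j n_jv_p(n_j) \, \le \,
1 + e \, n \log_p(n) \,.$$
\end{thm}

{\it Proof.} The first inequality follows from \ref{milnor} and
\ref{discriminant} (ii). The valuations at $\frq_1,\ldots,\frq_s$
give an exact sequence
\begin{equation}\label{residues}
0 \lra H^1(B^\circ,\mu_l) \lra H^1(V,\mu_l) \lra (\bbZ/l)^s \,.
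\end{equation}
So $\dim H^1(V,\bbF_l) \le c - n + 1 + s$, and we apply
\ref{discriminant} (i). \hfill $\Box$

\begin{cor}
If $G$ occurs over $\fro$ and $G' \subset G$ is a subgroup of index
$n$, then $\dim \Hom(G',\bbF_l) \le 1 + e \, n \log_p(n)$ for all
$l \neq p$.
\end{cor}

{\it Proof.} Apply the theorem to the intermediate covering which
belongs to $G'$. \hfill $\Box$

\bigskip

\section{Galois groups and the absolute ramification index}

\begin{thm}\label{large e}
Fix $k$. For a finite group $G$ the following are equivalent:\\
(i) $G$ occurs over some $\fro$ with residue field $k$.\\
(ii) $G/p(G)$ is cyclic.\\
(iii) There is an integer $e_0$ such that $G$ occurs over every
$\fro$ with residue field $k$ and $e \ge e_0$.
\end{thm}

{\it Proof.} In view of \ref{tame} we only have to deduce (iii) from
(ii). By the theorem of Raynaud and Harbater, in the form of
\cite{H}, Thm. 6.2, condition (ii) implies that there is a connected
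$G$-Galois covering of $\bbP^1_k$ which is \'etale outside
$\{0,\infty\}$ and at most tamely ramified over $0$. Let
$Y_0 \ra \Spec(k[w])$ be its affine part, and let $N$ be the
ramification index over $0$. Substitute $w = x^N$ and normalize. By
Abhyankar's lemma we get an \'etale $G$-torsor
$Y_1 \ra \Spec(k[x])$. It is equivariant for the action of $\mu_N$
on $x$, and $Y_1/\mu_N = Y_0$ is connected.

For $j \ge 1$ let $A_j$ be the ring of series
$\sum a_ix^i \in W[[x]]$ with $v_p(a_i) - i/j \ra \infty$, and let
$A = \bigcup_j A_j$. Then $A/pA = k[x]$. Finitely many elements of
$pA$ have norm less than one on some closed disc of radius greater
than one. So Hensel's lemma in the complete rings $A_j$ shows that
$(A,pA)$ is a henselian pair. Therefore $Y_1$ lifts to a
$\mu_N$-equivariant \'etale $G$-torsor over $A$, and this is defined
over some $A_j$. We claim that any $e_0 \ge j/N$ will do.

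Suppose $eN \ge j$. Put $K' = K(\vpi^{1/N})$, with ring of integers
$\fro'$. Since $v_p(\vpi^{1/N}) \le 1/j$, the substitution
$x = u/\vpi^{1/N}$ defines a homomorphism
$$A_j \lra \fro'[[u]][1/\vpi] = K' \otimes_K R[1/\vpi] \,.$$
It is equivariant for a suitable identification of $\mu_N$ with
$Gal(K'/K)$. We pull back the torsor, and Galois descent gives an
\'etale $G$-torsor $V \ra U$.

To see that $V$ is connected we restrict to the smaller disc
$|x| \le 1$, that is, we base change to the Tate algebra
$K'\langle x \rangle$. There $V$ becomes the generic fibre of the
finite \'etale $\fro'\langle x \rangle$-algebra which lifts $Y_1$.
This algebra is normal and $p$-adically complete, so the idempotents
of its generic fibre are those of $Y_1$. A decomposition of $V$
would thus give a $\mu_N$-stable decomposition of $Y_1$, which does
not exist. \hfill $\Box$

\begin{para}\label{m}
Denote by $m$ the largest integer which is smaller than $pe/(p-1)$.
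If $e = (p-1)a + b$ with $1 \le b \le p-1$, then $m = pa + b$. In
particular $m$ is prime to $p$. Fix $N>1$ prime to $p$, and put
$$\Lambda = \bbZ[\zeta]/N \,, \qquad w = u^N/\vpi \,.$$
The group ring of $\bbZ/p$ over $\bbZ/N$ is the product
$\bbZ/N \times \Lambda$.
\end{para}

\begin{prop}\label{construction}
(i) The equation $z^p - z = w^m$ defines a connected \'etale Galois
covering $V \ra U$ with group $\bbZ/p$.\\
(ii) The $\bbZ/p$-module $H^1(V,\bbZ/N)$ has a submodule isomorphic
to $\Lambda^m$.
\end{prop}

{\it Proof.} (i) Up to sign, the discriminant of the equation is
$p^pw^{m(p-1)} \pm (p-1)^{p-1}$. Because $m(p-1) < pe$, this is a
unit of $R$. So $V$ is finite \'etale over $U$.

Consider the discrete valuation $\nu$ on the fraction field of $R$
which is given by
$$\nu\Big(\sum a_iu^i\Big) = \min_i \, (v(a_i) + i/N) \,.$$
Its residue field is the rational function field $k(w)$. Since $m$
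is prime to $p$, the equation is irreducible and separable over
$k(w)$. Hence $V$ is connected, and $\nu$ has a unique extension to
the function field $L$ of $V$. This extension is unramified, and its
residue field is the function field of the smooth projective curve
$Y$ over $k$ with affine equation $z^p - z = w^m$.

Let $B$ be as in \ref{setup}. If $z$ has a pole at a prime of $B$
of height one, then $z^p$ and $w^m$ have the same order there.
Therefore $\vpi^mz^p \in B$. For $1 \le i \le p-1$ it follows that
$$(pz^i)^p = p^p\vpi^{-mi}(\vpi^mz^p)^i \in \vpi B \,,$$
so $pz^i$ lies in the maximal ideal of $B$. Consequently the
polynomial
$$(z+T)^p - (z+T) - w^m = T^p - T + \sum_{i=1}^{p-1}
\binom{p}{i}z^iT^{p-i}$$
has coefficients in $B$ and reduces to $T^p - T$. By Hensel's lemma
it has $p$ distinct roots in $B$. So $V \ra U$ is Galois. Its Galois
group is identified with that of $k(Y)$ over $k(w)$.\\

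(ii) Let $\cY$ be the smooth projective curve over $\fro$ with affine
equation $w^m = z^p - z$. It exists because it is a cyclic covering
of the $z$-line, of degree prime to $p$, which is \'etale outside
$p+1$ disjoint sections. Its special fibre is $Y$. The locus $w=0$
consists of $p$ disjoint sections, along which $w$ is a local
parameter. Let $\cY^\circ$ be its complement, with special fibre
$Y^\circ$.

We first compute $H^1(Y^\circ,\bbZ/N)$. For $l \neq p$ the module
$H^1(Y^\circ,\bbZ_l)$ is free of rank $(p-1)(m-1) + (p-1) = (p-1)m$.
An element $\sigma \neq 1$ of $\bbZ/p$ fixes only the point at
infinity of $Y$, with multiplicity $m+1$, and it permutes the $p$
removed points cyclically. By the Lefschetz formula its trace on
$H^1(Y^\circ,\bbZ_l)$ is $(1-m) - 1 = -m$. This is the character of
$\bbZ[\zeta]^m$. As $l \neq p$, the character determines the
lattice, and we conclude that
$H^1(Y^\circ,\bbZ/N) \simeq \Lambda^m$.

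Let $L_\nu$ be the completion of $L$. Regarding classes over the
residue field as unramified classes, we get an equivariant injection
$$\iota: H^1(Y^\circ,\bbZ/N) \lra H^1(L_\nu,\bbZ/N) \,.$$
Every class $\bar{\alpha}$ on $Y^\circ$ lifts to a class
$\alpha \in H^1(\cY^\circ,\bbZ/N)$, because tame coverings lift
(\cite{SGA1}, exp. XIII, sec. 2). The functions $w$ and $z$ define a
morphism $V \ra \cY$, and the preimage of $\cY^\circ$ is the locus
$u \neq 0$. At each point of the Dedekind scheme $V$ where $u$
vanishes, $w$ has order $N$. By Abhyankar's lemma the pull-back of
$\alpha$ therefore extends to $V$. The same functions define a
morphism from the spectrum of the valuation ring of $L_\nu$ to
$\cY^\circ$, which identifies the closed point with the generic point
of $Y^\circ$. So the pull-back of $\alpha$ restricts on $L_\nu$ to
$\iota(\bar{\alpha})$.

Hence the image of the equivariant map
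$H^1(V,\bbZ/N) \ra H^1(L_\nu,\bbZ/N)$ contains a copy of
$\Lambda^m$. Since $\Lambda^m$ is projective over the group ring,
this copy lifts to a submodule of $H^1(V,\bbZ/N)$. \hfill $\Box$

\begin{thm}\label{threshold}
Let $N>1$ be prime to $p$, and let $r \ge 0$. The group $G(N,r)$
occurs over $\fro$ if and only if $r < pe/(p-1)$.
\end{thm}

{\it Proof.} The submodule $\Lambda^m$ of \ref{construction} (ii)
defines a connected abelian covering $V' \ra V$ with group
$\Hom(\Lambda^m,\bbZ/N) \simeq \Lambda^m$. It is Galois over $U$,
because the submodule is stable under $\bbZ/p$. Its group over $U$
is an extension of $\bbZ/p$ by $\Lambda^m$, which splits since the
orders are coprime. So $G(N,m)$ occurs, and with it all its
quotients $G(N,r)$, $r \le m$.\\

Conversely, assume that $G(N,r)$ occurs. Let $V \ra U$ be the
intermediate covering with group $\bbZ/p$. We use the notation of
\ref{setup}, with $n=p$. By \ref{tame} the prime $\vpi R$ does not
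split in $B$, so $s=1$. Choose a prime $l$ dividing $N$. Then
$H^1(V,\bbF_l)$ contains a $\bbZ/p$-stable subspace of dimension
$(p-1)r$ which has no non-zero quotient with trivial action. The
last map in (\ref{residues}) is invariant under $\bbZ/p$, so it
vanishes on this subspace. Hence the subspace lies in
$H^1(B^\circ,\bbF_l)$. From \ref{milnor} and \ref{discriminant} we
get
\begin{equation}\label{chain}
(p-1)r \, \le \, \mu(C) \, \le \, c - p + 1 \, \le \, pe \,.
\end{equation}

It remains to exclude the case $(p-1)r = pe$. In this case $p-1$
divides $e$. As $k$ is algebraically closed, $-p$ is then a
$(p-1)$-th power in $K$, and so $K$ contains the $p$-th roots of
unity. Since $R$ is factorial, $V$ is given by an equation
$y^p = \varepsilon$ or $y^p = \vpi\varepsilon$, with
$\varepsilon \in R^\times$. In the first case the discriminant of
the equation shows that $c \le pe$. In the second case the equation
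becomes Eisenstein modulo $u$, so that $\rho = 1$ and
$c_0 = pe + p - 1 \ge c$. Then (\ref{index}) gives $\mu(C) = 0$. In
both cases one of the inequalities in (\ref{chain}) is strict.
\hfill $\Box$

\begin{cor}
(i) For every $\fro$ there are metabelian groups $G$ with $G = p(G)$
which do not occur over $\fro$.\\
(ii) For given $p$, the set of groups which occur over $\fro$
determines $e$.\\
(iii) Let $p=2$, and let $A$ be an abelian group of odd order. The
generalized dihedral group $A \rtimes \{\pm 1\}$ occurs over $\fro$
if and only if $A$ can be generated by $2e-1$ elements.
\end{cor}

{\it Proof.} (i) As $1-\zeta$ is a unit in $\Lambda$, the group
$G(N,m+1)$ has no non-trivial quotient of order prime to $p$.\\

(ii) The integer $m$ of \ref{m} is a strictly increasing function of
$e$.\\

(iii) We may assume $A \neq 0$. Let $r$ be the minimal number of
generators of $A$. Then $A \rtimes \{\pm 1\}$ is a quotient of
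$G(|A|,r)$, and it has $G(l,r)$ as a quotient for some odd prime
$l$. Now apply the theorem, with $m = 2e-1$. \hfill $\Box$

\bigskip

\begin{thebibliography}{SGA1}

\bibitem[A1]{A1} S. S. Abhyankar, {\it Coverings of algebraic
curves.} Amer. J. Math. 79 (1957).

\bibitem[A2]{A2} S. S. Abhyankar, {\it Local fundamental groups of
algebraic varieties.} Proc. Amer. Math. Soc. 125 (1997).

\bibitem[AC]{AC} N. A'Campo, {\it La fonction z\^eta d'une
monodromie.} Comment. Math. Helv. 50 (1975).

\bibitem[BG]{BG} R.-O. Buchweitz, G.-M. Greuel, {\it The Milnor
number and deformations of complex curve singularities.} Invent.
Math. 58 (1980).

\bibitem[D]{D} V. G. Drinfeld, {\it Elliptic modules.} Math. USSR
Sbornik 23 (1974).

\bibitem[H]{H} D. Harbater, {\it Abhyankar's conjecture on Galois
groups over curves.} Invent. Math. 117 (1994).

\bibitem[HP]{HP} D. Harbater, M. van der Put, {\it Valued fields and
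covers in characteristic $p$.} With an appendix by R. Guralnick.
Fields Inst. Commun. 32 (2002).

\bibitem[HS]{HS} D. Harbater, K. F. Stevenson, {\it Abhyankar's local
conjecture on fundamental groups.} In: Algebra, arithmetic and
geometry with applications, Springer, 2004.

\bibitem[L1]{L1} J. Lipman, {\it Rational singularities, with
applications to algebraic surfaces and unique factorization.} Publ.
Math. IH\'ES 36 (1969).

\bibitem[L2]{L2} J. Lipman, {\it Desingularization of two-dimensional
schemes.} Ann. of Math. 107 (1978).

\bibitem[Lo]{Lo} D. Lorenzini, {\it Arithmetical graphs.} Math. Ann.
285 (1989).

\bibitem[Lu]{Lu} W. L\"utkebohmert, {\it Riemann's existence problem
for a $p$-adic field.} Invent. Math. 111 (1993).

\bibitem[MW]{MW} R. E. MacKenzie, G. Whaples, {\it Artin--Schreier
equations in characteristic zero.} Amer. J. Math. 78 (1956).

\bibitem[Mi]{Mi} J. Milnor, {\it Infinite cyclic coverings.} In:
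Conference on the topology of manifolds, Prindle, Weber \& Schmidt,
1968.

\bibitem[Mu]{Mu} D. Mumford, {\it The topology of normal
singularities of an algebraic surface and a criterion for
simplicity.} Publ. Math. IH\'ES 9 (1961).

\bibitem[R]{R} M. Raynaud, {\it Rev\^etements de la droite affine en
caract\'eristique $p>0$ et conjecture d'Abhyankar.} Invent. Math.
116 (1994).

\bibitem[SGA1]{SGA1} A. Grothendieck, {\it Rev\^etements \'etales et
groupe fondamental.} Lecture Notes in Math. 224, Springer, 1971.

\end{thebibliography}

\end{document}
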